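# Thermodynamic Geodesics and the Discharge of a Reissner–Nordström Black Hole: an Analytic Treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from a family of Geometrothermodynamics metrics in the mass representation, we determine analytically how every thermodynamic geodesic of a Reissner–Nordström black hole ends. We then compare the geodesics with the evolution caused by Hawking radiation and Schwinger pair production. For the standard metrics, the agreement found numerically by Farrugia and Sultana at small charge has a relative error of order $(Q/M)^4$, whose coefficient we compute. It breaks down late in the discharge, and from the outset if $Q/M>\sqrt3/2$. Up to scale, exactly one metric of the family has the isentropes as geodesics. For this metric, geodesics reproduce the charge-dissipation stage with an exponentially small error, up to and including $Q=M$.

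## 1 Introduction

A black hole has an entropy [1] and radiates thermally [2]. If charged, it also discharges through pair production. Hiscock and Weems [3] combined the two effects for a large, isolated Reissner–Nordström (RN) black hole. They found a zone dominated by charge loss, a zone dominated by mass loss, and an attractor between them. This structure was studied further in [4, 5].

Weinhold [6] and Ruppeiner [7] introduced metrics on spaces of equilibrium states, and Quevedo's Geometrothermodynamics (GTD) [8] added the requirement of Legendre invariance. The GTD metric used for black holes contains constant weights which this requirement leaves free. Early work took them equal, while current work sets them to the quasi-homogeneity exponents of the system [9, 10].

Geodesics in GTD are interpreted as quasi-static processes [11]. Thermodynamic geodesics near phase boundaries have been examined for fluids [12, 13] and for the Bardeen black hole [14]. Those of Hessian metrics have been used to optimise black hole processes [15, 16].

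The closest work to ours is that of Farrugia and Sultana [17], who integrated the RN geodesic equation numerically for equal weights. They observed that the extremal line is an exact solution, and that geodesics follow the evaporation closely when the initial charge is small. In their examples a deviating geodesic lost more mass than the black hole, and they proposed that geodesics extremise the change in mass. We know of no analytic treatment of this comparison.

Our aim is to supply one, and to remove the restriction to small charge. In Sec. 2 we classify the geodesics for a range of weights containing both standard choices. In Sec. 3 we bound the true evolution. In Sec. 4 we find the size and sign of the discrepancy, and the unique weights which make it exponentially small. We conclude in Sec. 5.

We use geometric units with $\hbar\ne1$, as in [17]. A prime denotes $d/dQ$ and an asterisk marks initial values. The numbers quoted are evaluations of closed formulas.

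## 2 A Normal Form for the Geodesic Equation

Let $r=\sqrt{\hbar S/\pi}$ be the horizon radius and $\phi=Q/r$ the electrostatic potential. Then

$$M=\frac12\Big(r+\frac{Q^2}{r}\Big),\qquad T=\frac{\hbar(1-\phi^2)}{4\pi r}. \tag{1}$$

Extremality is $\phi=1$. The heat capacity diverges on the Davies line $\phi=1/\sqrt3$, where $Q/M=\sqrt3/2$ [18].

For any constant weights $\beta_S,\beta_Q$, the phase-space metric

$$G=(dM-T\,dS-\phi\,dQ)^2+(\beta_S TS+\beta_Q\phi Q)(dS\,dT-dQ\,d\phi)$$

is invariant under the total Legendre transformation [9]. On the equilibrium states it induces

$$g=\Lambda\,(M_{SS}\,dS^2-M_{QQ}\,dQ^2),\qquad \Lambda=\beta_STS+\beta_Q\phi Q. \tag{2}$$

For $\beta_S\neq0$ put $a=4\beta_Q/\beta_S-1$. Eq. (1) gives $g=-\beta_Sh/8$, where

$$h=A\,(B\,dr^2+2\,dQ^2),\qquad A=1+a\phi^2,\quad B=1-3\phi^2. \tag{3}$$

The metric of [17] has $a=3$. The quasi-homogeneous metric of [9], for which $\Lambda\propto M$, has $a=1$. We take $0\le a\le3$. The metric $h$ is Riemannian in $\mathcal R=\{|\phi|<1/\sqrt3\}$ and Lorentzian in $\mathcal L=\{1/\sqrt3<\phi<1\}$.

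For a metric $E\,dr^2+H\,dQ^2$, a geodesic $r(Q)$ with slope $p=r'$ obeys

$$p'=\frac{H_r}{2E}+\Big(\frac{H_Q}{2H}-\frac{E_Q}{E}\Big)p+\Big(\frac{H_r}{H}-\frac{E_r}{2E}\Big)p^2-\frac{E_Q}{2H}p^3 .$$

With $E=AB$, $H=2A$ and $C=3-a+6a\phi^2\geq0$, this becomes

$$AB\,rp'=\phi N,\qquad N=-2a\phi+(6-a+9a\phi^2)p-(3+a)\phi p^2+\tfrac12BCp^3. \tag{4}$$

For $a=3$ it is the geodesic equation of [17], rewritten in terms of $r$. Since $r\phi'=1-\phi p$, the equation factorises in the variable $u=Bp$:

$$r u'=-\frac{\phi}{A}\,(2\phi+u)\big(a-\tfrac12Cp^2\big). \tag{5}$$

For global questions we use $\phi$ as a coordinate, as was done for the Ruppeiner metric in [19], together with the temperature. Define

$$\mathrm e^{v}=\frac{r}{1-\phi^2}=\frac{\hbar}{4\pi T},\qquad d\theta=\frac{\sqrt{2|B|}}{1-\phi^2}\,d\phi,\qquad \mathrm e^{2\omega}=A(1-\phi^2)^3 .$$

Substituting $r=\mathrm e^v(1-\phi^2)$ and $Q=r\phi$ in (3) gives

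$$h=\mathrm e^{2v+2\omega(\theta)}(dv^2\pm d\theta^2),\qquad \frac{d\omega}{d\phi}=-\frac{\phi\,(3-a+4a\phi^2)}{A(1-\phi^2)}, \tag{6}$$

with the upper sign in $\mathcal R$. Thus $\omega$ vanishes at $\phi=0$ and is strictly decreasing in $|\phi|$.

**Theorem 1.** *Follow a geodesic in either direction for as long as it stays in $\mathcal R$ or in $\mathcal L$.*

*(i) In $\mathcal R$ it reaches $|\phi|=1/\sqrt3$ at finite $r>0$, or has $r\to\infty$ and $\phi\to0$, or is the Schwarzschild ray $Q=0$ directed towards $r=0$.*

*(ii) In $\mathcal L$ it reaches the Davies line at finite $r>0$, or has $r\to0$ and $\phi\to1$, or meets the extremal line transversally at finite $r>0$ and finite affine parameter. The last alternative holds whenever $dv>\frac23d\theta>0$ at some point.*

*Proof.* (i) Take $\theta=0$ at $\phi=0$. Let $s$ be Euclidean arc length, with $(v_s,\theta_s)=(\cos\psi,\sin\psi)$. The geodesic equation is $\psi_s=\omega_\theta\cos\psi-\sin\psi$. Hence $P=\mathrm e^\omega\cos\psi\in[-1,1]$ satisfies

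$$P_s=\mathrm e^\omega\sin^2\psi\ge0 .$$

If $s$ has finite range, then $(v,\theta)$ converges, necessarily to a boundary point.

Otherwise $P$ has a limit $P_\infty$, and $\sin^2\psi$ is integrable because $\omega$ is bounded on $\mathcal R$. The function $\sin^2\psi=1-P^2\mathrm e^{-2\omega}$ is also uniformly continuous in $s$, so it tends to zero. Therefore $\mathrm e^\omega\to|P_\infty|$, and $\theta$ converges.

If the limit of $\theta$ were nonzero, $\theta_{ss}=\omega_\theta\cos^2\psi-\sin\psi\cos\psi$ would eventually keep one sign and stay away from zero. This contradicts $|\theta_s|\le1$. So $\theta\to0$ and $P_\infty=\pm1$. If $P_\infty=1$, then $v\to\infty$. If $P_\infty=-1$, monotonicity forces $P\equiv-1$, and hence $\theta\equiv0$.

(ii) Now take $\theta\in(0,\infty)$, and set

$$k=-\omega_\theta=\frac{\phi\,[\,3-a(1-\phi^2)/A\,]}{\sqrt{2|B|}} .$$

This decreases with $a$. For $a=3$ and $x=3\phi^2$, we have $k^2=8x^3/[3(1+x)^2(x-1)]$, with logarithmic derivative $(x-3)/[x(x^2-1)]<0$. Evaluating at $x=3$ gives $k\ge3/2$ throughout $\mathcal L$.

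The $\phi$-derivative of $\theta+\ln(1-\phi^2)$ is $-2/(\sqrt{2|B|}+2\phi)$, which is bounded. Hence $\ln r-(v-\theta)$ is bounded and converges as $\theta\to\infty$.

Null geodesics have $v\pm\theta$ constant, so their endpoints are immediate. The others are of two types.

- *Type $d\theta/dv=\tanh\eta$.* The geodesic equation is $d\eta/dv=k-\tanh\eta\ge1/2$. A finite range of $v$ ends on the Davies line. If $v\to+\infty$, then $1-\tanh\eta$ decays exponentially, so $\theta\to\infty$ and $v-\theta$ converges. If $v\to-\infty$, then $\theta\to\infty$ and $r\to0$.
- *Type $dv/d\theta=\tanh\eta$.* The geodesic equation is $d\eta/d\theta=k\tanh\eta-1$. Decreasing $\theta$ leads to the Davies line. For increasing $\theta$, once $\tanh\eta>2/3$ the function $\eta$ grows at least linearly, and $v-\theta$ converges. If this never happens, then $v-\theta\to-\infty$ and $r\to0$.

In every case, $dv>\frac23d\theta>0$ at one point implies that $\theta\to\infty$ with $v-\theta$ convergent.

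Whenever that occurs, $\mathrm e^{v+\omega}=O(\mathrm e^{-\theta/2})$. The length is then finite, as is the affine parameter $\int\mathrm e^{2v+2\omega}d\theta$ in the null case. The metric (3) is analytic and nondegenerate at $\phi=1$, and a geodesic with a limit point at finite affine parameter extends through that point [20, Ch. 5]. The extremal line is null and therefore itself a geodesic, so uniqueness excludes a tangency. ∎

In particular, the geodesic equation does not enforce the third law, with which numerical stiffness was associated in [17]. An open set of geodesics reaches $T=0$ at finite thermodynamic length. The singular locus of (4) is the Davies line, and geodesics can cross such a signature change only in special directions [21].

## 3 Estimating the Evolution of the Black Hole

We adopt the Hiscock–Weems model in the form used in [17]:

$$\frac{dS}{dt}=-\frac{(1-\phi^2)^3}{960\,r},\qquad \frac{dQ}{dt}=-\frac{e^4\phi^3}{2\pi^3\hbar m_{\rm e}^2}\exp\Big(-\frac{r^2}{Q_0Q}\Big).$$

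Here $Q>0$ and $Q_0=e\hbar/\pi m_{\rm e}^2\approx2.509\times10^8$ m. The model is intended for $M\gg Q_0$, and we assume $r_*\ge Q_0$.

Write $\rho(Q)$ for the radius of the evaporating black hole, so that $\phi=Q/\rho$ in this section. Dividing the two rates gives

$$w:=\frac{d\ln\rho}{d\ln Q}=\gamma\,\frac{Q_0^2}{Q^2}\,(1-\phi^2)^3\,\mathrm e^{Z},\qquad Z=\frac{\rho^2}{Q_0Q}, \tag{7}$$

where $\gamma=\pi^4m_{\rm e}^6/960e^6\approx1.40\times10^{-129}$. The slope $\rho'$ vanishes at $\phi=1$, so the solution exists on $(0,Q_*]$ and satisfies $Q\le\rho\le r_*$.

Put $p_*=\rho'(Q_*)$, and define $z_c$, $Q_c$ and $\delta$ by

$$z_c\mathrm e^{z_c}=\frac{r_*^4}{\gamma Q_0^4},\qquad Q_c=\frac{r_*^2}{Q_0z_c},\qquad \delta(Q)=\exp\Big[-z_c\Big(1-\frac{Q_c}{Q}\Big)\Big]. \tag{8}$$

The value of $\gamma$ gives $z_c>290$. From now on we assume $Q_*>Q_c$, and call $Q_c\le Q\le Q_*$ the *charge-dissipation stage*. By (7), $p_*\le z_c\,\delta(Q_*)/\phi_*$, so the initial slope is exponentially small unless $Q_*$ is close to $Q_c$.

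**Lemma.**

*(a) For $Q_c\le Q\le Q_*$, we have $0\le r_*-\rho\le r_*\delta(Q)$.*

*(b) If $p_*\le1/2$, then $\rho'\ge p_*$ for all $Q\le Q_*$.*

*(c) If $Q_c\le0.9\,r_*$, then $\rho<r_*\sqrt{Q/Q_c}$ for all $Q\le Q_*$.*

*Proof.* (a) Let $z=r_*^2/Q_0Q$, so that $Z\le z\le z_c$. Integrating (7) gives

$$\ln\frac{r_*}{\rho}\le\gamma\frac{Q_0^4}{r_*^4}\int_0^z y\,\mathrm e^y\,dy\le\frac{z}{z_c}\,\mathrm e^{z-z_c}\le\delta(Q).$$

(b) The case $p_*=0$ is trivial. Otherwise

$$\frac{d\ln\rho'}{d\ln Q}=w-3+Z(2w-1)-\frac{6\phi^2(1-w)}{1-\phi^2}.$$

Since $w=\phi\rho'$, this is negative whenever $\rho'\le1/2$. So $\rho'$ cannot fall below $p_*$ as $Q$ decreases.

(c) The claim is that $Z<z_c$, which holds initially. Suppose that $Z$ reaches $z_c$ for the first time as $Q$ decreases. At that point $Z'\le0$, $Q\le Q_c$ and $\phi^2=QQ_c/r_*^2\le0.81$. Hence

$$w=z_c(Q_c/Q)^2(1-\phi^2)^3\ge290\,(0.19)^3>1 .$$

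Then $d\ln Z/d\ln Q=2w-1>0$, a contradiction. ∎

These estimates make the picture of [3, 4, 5] quantitative. The entropy is almost constant until $Q$ nears $Q_c$, after which it stays below $S_*Q/Q_c$.

## 4 Comparing the Curves and Choosing the Weights

As in [17], we constrain the geodesic by $r(Q_*)=r_*$ and $r'(Q_*)=p_*$. We call it the *tangent geodesic* and follow it towards smaller $Q$. At equal charge, its mass exceeds that of the black hole by

$$\Delta M=\frac{r-\rho}{2}\Big(1-\frac{Q^2}{r\rho}\Big). \tag{9}$$

Write $q=Q/Q_*$ and $D(q)=3-4q+q^4=(1-q)^2(3+2q+q^2)$.

**Theorem 2.** *Let $0<a\le3$.*

*(i) Suppose $\phi_*<1/\sqrt3$ and $p_*\le\sqrt a/4$. The tangent geodesic reaches $Q=0$, and*

$$\frac{a}{16}\,\phi_*^4D(q)\le\frac{r_*-r}{r_*}<\frac14 . \tag{10}$$

*Consequently $\Delta M<0$ wherever $Q\ge Q_c$ and $\delta(Q)<a\phi_*^4D(q)/16$, while $\Delta M>0$ for $0<Q\le9Q_c/16$. If $\phi_*\le1/2$ and $Q\ge Q_c$, then*

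$$\Delta M=-\frac{a}{12}\,r_*\phi_*^4D(q)\big[1+O(\phi_*^2)\big]+O\big(r_*\delta(Q)\big), \tag{11}$$

*with absolute implied constants.*

*(ii) Suppose $1/\sqrt3<\phi_*\le1$ and $p_*\le a/50$. The tangent geodesic reaches the Davies line at positive charge, with $dS/dQ\to-\infty$. Up to that point*

$$r-\rho\ge\frac{a\,(Q_*-Q)^2}{64\,r_*}, \tag{12}$$

*so $\Delta M>0$ for $Q<Q_*$.*

*Proof.* (i) At $p=0$, Eq. (4) gives $p'<0$. At $p=\sqrt a/4$, the inequality $6-a+9a\phi^2\ge6\phi\sqrt{a(6-a)}$ gives

$$N\ge a\phi\Big[\tfrac32\sqrt{6-a}-2-\tfrac{3+a}{16}\Big]>0,$$

so $p'>0$. The interval $0\le p\le\sqrt a/4$ is therefore preserved as $Q$ decreases. On it $\phi p<1/4$, so $\phi$ falls together with $Q$. The solution thus extends to $Q=0$, and $r_*-r\le\sqrt a\,Q_*/4<r_*/4$.

In $\mathcal R$ we have $A\le2$ and $C\le6$, so $a-\frac12Cp^2\ge13a/16$. Eq. (5) then gives $-u'\ge3aQ^2/4r_*^3$, and hence

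$$p\ge u\ge\frac a4\,\phi_*^3(1-q^3).$$

A second integration proves (10). The two statements on the sign of $\Delta M$ follow from (9) and parts (a) and (c) of the Lemma.

If $\phi_*\le1/2$, then $B\ge1/4$ and $p\le4u$. Eq. (5) takes the form

$$-u'=\frac{2aQ^2}{Ar^3}+O(\phi_*/r_*)\,u .$$

Over an interval of length at most $\phi_*r_*$, the integrating factor is $\exp O(\phi_*^2)$. Therefore

$$u=\big[1+O(\phi_*^2)\big]\Big(u_*+\int_Q^{Q_*}\frac{2ay^2}{Ar^3}\,dy\Big).$$

This first gives $p=O(p_*+\phi_*^3)$, so $r/r_*=1+O(p_*+\phi_*^2)$. Substituting back, with $A,B=1+O(\phi_*^2)$, yields

$$p=\tfrac{2a}{3}\,\phi_*^3(1-q^3)\big[1+O(\phi_*^2)\big]+O(p_*).$$

Integrating,

$$r_*-r=\tfrac a6\,r_*\phi_*^4D(q)\big[1+O(\phi_*^2)\big]+O\big(p_*(Q_*-Q)\big).$$

By the Lemma, $p_*(Q_*-Q)\le r_*-\rho\le r_*\delta(Q)$. Its proof also gives $\rho\ge r_*/\mathrm e$, so $Q^2/r\rho=O(\phi_*^2)$. Eq. (9) now gives (11).

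(ii) The quantity $2+Bp^2$ is initially positive. It remains so, because a geodesic keeps its causal character. For $p\le a/50$ we claim that

$$N\le-\tfrac a2(1-\phi p).$$

If $p\ge0$, then $N\le-2a/\sqrt3+30p\le-a/2$, which suffices. If $p<0$, then $\frac12BCp^3\le C|p|$, so $N\le-2a\phi-3A|p|\le-a-3|p|$, which also suffices.

Since $1-\phi p\ge0.94$, we may use $\phi$ as the parameter. Eq. (4) and $A\le4$ give

$$\frac{dp}{d\phi}\ge\frac{a\phi}{8|B|},\qquad\text{and so}\qquad p\le p_*-\frac a{48}\ln\frac{B_*}{B}. \tag{13}$$

In particular $p\le a/50$ is preserved. The bound $p^2<2/|B|$ prevents blow-up before $B=0$, and $d\ln r/d\phi=p/(1-\phi p)$ is bounded. The geodesic therefore reaches the Davies line at finite $r>0$, where $p\to-\infty$ by (13).

Finally, $|B|\le2\phi$ and $r\le\sqrt3\,r_*$, so (13) gives $p'\ge a/32r_*$. Integrating twice and using $\rho'\ge p_*$ proves (12). ∎

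For $a=3$ and small $Q_*/M_*$, the leading term of (11) is

$$\frac{\Delta M}{M_*}\simeq-\frac1{32}\Big(\frac{Q_*}{M_*}\Big)^4D(q).$$

This accounts for both the agreement and the sign reported in [17], whose six comparisons have $Q_*/M_*\le0.7$. However, the proposal that geodesics maximise the mass loss is false in general. In case (ii) the black hole loses more mass than the geodesic from the start. In case (i) it has overtaken the geodesic by the time $\rho=3r_*/4$.

The discrepancies (10)–(12) are proportional to $a$, which singles out the choice

$$\Lambda=4TS+\phi Q=r,\qquad h_0=(1-3\phi^2)\,dr^2+2\,dQ^2. \tag{14}$$

The Gaussian curvature of $h_0$ is $3/(2r^2B^2)$. For $r>0$ it diverges exactly on the Davies line, so this metric still detects the phase transition.

**Theorem 3.**

*(i) Among all weights in (2), the isentropes are geodesics if and only if $\beta_S=4\beta_Q$, that is, for the metric (14).*

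*(ii) For this metric and any $0<\phi_*\le1$, the geodesic $r=r_*$ extends smoothly to $Q=0$ and satisfies*

$$0\le\Delta M\le M_*\,\delta(Q)\qquad(Q_c\le Q\le Q_*). \tag{15}$$

*(iii) If $\phi_*<1/\sqrt3$ and $p_*\le1/2$, the tangent geodesic also satisfies (15). If $\phi_*>1/\sqrt3$ and $0<8p_*\le|B_*|$, it exists at least until $|B|=8p_*$, and on that range*

$$|\Delta M|\le M_*\max\{\delta(Q),\;2p_*\ln(1/p_*)\}\qquad(Q\ge Q_c). \tag{16}$$

*Proof.* (i) For a diagonal metric, a line of constant $r$ is a geodesic exactly when $\partial_rg_{QQ}=0$ along it. Here

$$g_{QQ}=-\frac{\beta_S}{4}-\Big(\beta_Q-\frac{\beta_S}{4}\Big)\frac{Q^2}{r^2}.$$

(ii) The curve $r=r_*$, with $Q$ linear in the parameter, solves the Euler–Lagrange equations of $B\dot r^2+2\dot Q^2$ everywhere, including at $B=0$. The bound follows from (9), part (a) of the Lemma, and $r_*\le2M_*$.

(iii) Since $p\equiv0$ solves (4) when $a=0$, uniqueness keeps $p>0$. Eq. (5) reads

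$$ru'=\tfrac32\,\phi\,(2\phi+u)\,p^2 .$$

In $\mathcal R$, lowering $Q$ lowers $u$ and, while $\phi p<1$, raises $B$. Thus $p=u/B\le p_*$, which in turn preserves $\phi p<1$. Part (b) of the Lemma now gives $\rho\le r\le r_*$, and (15) follows.

In $\mathcal L$ we have $u<0$. As long as $p\le1/2$,

$$\frac{d}{d\phi}\frac1{|u|}=\frac{3\phi\,(2\phi+u)}{2B^2(1-\phi p)}\le\frac{6\phi}{B^2}.$$

Integration gives $1/|u|\ge1/|u_*|-1/|B|$. Since $|u_*|\le2p_*$, it follows for $|B|\ge8p_*$ that $|u|\le8p_*/3$ and $p\le1/3$. By continuity, the assumption $p\le1/2$ holds on this whole range. Hence

$$0\le\ln\frac{r_*}{r}=\int_\phi^{\phi_*}\frac{p\,d\phi}{1-\phi p}\le4p_*\int_\phi^{\phi_*}\frac{d\phi}{|B|}\le2p_*\ln\frac1{p_*}.$$

Together with (9) and part (a) of the Lemma, this proves (16). ∎

As an illustration, take the principal example of [17], with $M_*=3\times10^9$ m and $Q_*=8\times10^8$ m. Then $p_*\approx1.2\times10^{-54}$, $z_c\approx303.6$ and $Q_c\approx4.56\times10^8$ m. At $Q=6\times10^8$ m, Eqs. (10) and (15) give the following bounds for the tangent geodesic.

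| Weights $(\beta_S,\beta_Q)$ | $a$ | $\lvert\Delta M\rvert/M_*$ |
|---|---|---|
| $(1,1)$, as in [17] | 3 | $>1.9\times10^{-5}$ |
| $(2,1)$, as in [9] | 1 | $>6\times10^{-6}$ |
| $(4,1)$, Eq. (14) | 0 | $<10^{-31}$ |

For an extremal black hole of the same mass, $p_*=0$ and $Q_c\approx0.04\,Q_*$. The tangent geodesic of (14) then matches the model's mass to within $10^{-78}M_*$ while nine tenths of the charge is emitted.

The metric (14) also yields a valid form of the extremal principle proposed in [17]. In $\mathcal R$ we have $h_0\ge2\,dQ^2$, with equality only when $dr=0$. The isentrope is therefore the unique shortest path in $\mathcal R$ from a given state to the states of a prescribed smaller charge. Since $M$ increases with $r$, it also releases the most mass among processes that do not lower the entropy. It is the reversible transformation of Christodoulou and Ruffini [22].

Part (i) of Theorem 3 extends to $d\ge4$ spacetime dimensions. There $M=c_1S^\alpha+c_2Q^2S^{-\alpha}$, with $\alpha=(d-3)/(d-2)$ and positive constants $c_1,c_2$ [9]. Then

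$$g_{QQ}=-2c_2\big[\alpha\beta_Sc_1+(2\beta_Q-\alpha\beta_S)\,c_2Q^2S^{-2\alpha}\big],$$

so the isentropes are geodesics precisely when $\alpha\beta_S=2\beta_Q$.

No choice of $\Lambda$ can in addition make neutral Hawking emission geodesic. For an arbitrary nonvanishing function $\Lambda$, Eq. (2) reads $g=-(\Lambda/2r)(B\,dr^2+2\,dQ^2)$. The isentropes in an open set are geodesics only if $\partial_r(\Lambda/r)=0$. The lines of constant charge are geodesics only if $\partial_Q(\Lambda B/r)=0$. Together these would require $\partial_r\partial_Q\ln|B|=0$, whereas

$$\partial_r\partial_Q\ln|B|=\frac{12\,rQ}{(r^2-3Q^2)^2}.$$

## 5 Conclusion

We have classified the endpoints of the RN thermodynamic geodesics for a range of GTD metrics containing the two standard ones, and compared them analytically with the evaporation. For the standard metrics, the agreement is a small-charge approximation with the quartic error (11). The geodesics neither maximise the mass loss in general nor avoid zero temperature.

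The weights $(4,1)$ are, up to scale, the only ones for which reversible discharge is geodesic. They retain invariance under the total Legendre transformation and the curvature singularity on the Davies line. Their geodesics describe the charge-dissipation stage with an exponentially small error, up to and including extremal initial states.

These weights differ from the quasi-homogeneity exponents advocated in [9, 10], so the two criteria select different metrics. Our error bounds concern the semiclassical model of Sec. 3 with $Q_*>Q_c$, and do not measure the physical accuracy of that model. We claim no geodesic description of the attractor or of the mass-dissipation zone.
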